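\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pp}{pp}
\newcommand{\Snf}{S^{\mathrm{nf}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{M}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

\title{Six classes of non-forking spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-forking spectrum of a countable theory counts the types over a model of size $\lambda$ that do not fork over a submodel of size $\kappa$. Chernikov, Kaplan and Shelah began its classification and left four ranges of values undecided.

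We prove the missing dichotomy at the top. Either a formula alternates infinitely often, in a non-forking type, along a sequence indiscernible over the base, and the spectrum is $2^\lambda$ everywhere; or the spectrum is at most $\ded(\lambda^{\beth_\alpha(\kappa)})$ for some countable $\alpha$. It follows in ZFC that on sufficiently closed cardinals the spectra are exactly $\kappa$, $\ded\kappa$, $2^{2^\kappa}$, $\lambda$, $\ded\lambda$ and $2^\lambda$.

Under Shelah's Strong Hypothesis, which holds if $0^\sharp$ does not exist, we compute the spectrum of every countable theory for all $\lambda\gg\kappa$ in terms of the depth of certain patterns. Under the same hypothesis, the spectrum of an NIP theory equals its stability function.
\end{abstract}

\maketitle

\section{Introduction}

Several of the main dividing lines of model theory were found by counting types. For a complete countable theory $T$, let $f_T(\kappa)$ be the supremum of $|S_1(M)|$ over the models $M$ of size $\kappa$. Work of Shelah \cite{Sh71} and Keisler \cite{Ke78} shows that $f_T$ is one of six functions:
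\[
\kappa,\qquad \kappa+2^{\aleph_0},\qquad \kappa^{\aleph_0},\qquad \ded\kappa,\qquad (\ded\kappa)^{\aleph_0},\qquad 2^\kappa .
\]
Here $\ded\kappa$ is the supremum of the numbers of cuts of linear orders of size $\kappa$. Stable theories have one of the first three functions, unstable NIP theories one of the next two, and theories with IP the last.

Chernikov, Kaplan and Shelah \cite{CKS} asked for the corresponding classification of the \emph{non-forking spectrum}
\[
f_T(\kappa,\lambda)=\sup\{|\Snf(N,M)| : M\preceq N\models T,\ |M|\le\kappa,\ |N|\le\lambda\},
\]
where $\Snf(N,M)$ is the set of $1$-types over $N$ that do not fork over $M$. They expected a finite list of functions, separated by combinatorial configurations. They established a number of gaps, constructed examples, and showed that an $\mathrm{NTP}_2$ theory with IP has spectrum $2^\lambda$. Four ranges were left open:
\begin{itemize}
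\item between $\ded\kappa$ and $(\ded\kappa)^{\aleph_0}$;
\item between $\lambda^{\aleph_0}$ and $\lambda^{<\beth_{\omega_1}(\kappa)}$;
\item between $\ded\lambda$ and $(\ded\lambda)^{\aleph_0}$;
\item between $(\ded\lambda)^{\aleph_0}$ and $2^\lambda$.
\end{itemize}
In particular, for a general theory their results place no restriction on the spectrum above $\ded\lambda$, and give no configuration responsible for the value $2^\lambda$.

We show that the relevant configurations can all be seen on one indiscernible sequence. Write $\varphi^{[P]}$ for $\varphi$ if $P$ is true and for $\neg\varphi$ otherwise.

\begin{defn}
A set $S\subseteq\Z$ is a \emph{trace} of $T$ if there are a model $M$, a formula $\varphi(x,y)$ and an $M$-indiscernible sequence $\langle a_t:t\in\Z\rangle$ such that $\{\varphi(x,a_t)^{[t\in S]}:t\in\Z\}$ does not fork over $M$. The traces $\emptyset$ and $\Z$ are \emph{trivial}.
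\end{defn}

Let $\Z^-$ be the set of negative integers. In an NIP theory all traces are trivial, since global non-forking types over a model are invariant. If $2\Z$ is a trace, then by indiscernibility every subset of $\Z$ is a trace. So each theory lies in exactly one of the following classes.
\begin{itemize}
\item[(I)] $T$ is stable.
\item[(II)] $T$ is unstable and NIP.
\item[(III)] $T$ has IP, and all its traces are trivial.
\item[(IV)] $T$ has a non-trivial trace, but $\Z^-$ is not a trace.
\item[(V)] $\Z^-$ is a trace, but $2\Z$ is not.
\item[(VI)] $2\Z$ is a trace.
\end{itemize}

Two further invariants enter the exact values. One is $g_T(\kappa)$, the least depth at which there is no non-forking pattern in the sense of \cite{CKS}. The other, $h_T(\kappa)$, is its counterpart for independent orders (Definition \ref{def:pattern}). \emph{Shelah's Strong Hypothesis} (SSH) says that $\pp(\mu)=\mu^+$ for every singular $\mu$.

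\begin{mainthm}
Let $T$ be a complete countable theory with infinite models.
\begin{itemize}
\item[(A)] If $T$ is in class \textup{(VI)}, then $f_T(\kappa,\lambda)=2^\lambda$ for all $\lambda\ge\kappa$. Otherwise there is a countable ordinal $\alpha$ such that
\[
f_T(\kappa,\lambda)\le\ded\bigl(\lambda^{\beth_\alpha(\kappa)}\bigr)\quad\text{for all }\lambda\ge\kappa .
\]
\item[(B)] Suppose $\kappa^{\aleph_0}=\kappa$ and $\lambda^{<\beth_{\omega_1}(\kappa)}=\lambda$. Then $f_T(\kappa,\lambda)$ equals
\[
\kappa,\qquad\ded\kappa,\qquad 2^{2^\kappa},\qquad\lambda,\qquad\ded\lambda,\qquad 2^\lambda
\]
for $T$ in class \textup{(I)}, \dots, \textup{(VI)} respectively.
\item[(C)] Assume SSH. For every $\kappa$ and every $\lambda\ge\beth_{\beth_{\omega_1}(\kappa)}$, the spectrum is as follows:
\[
\begin{array}{c|l}
\text{class}& f_T(\kappa,\lambda)\\ \hline
\mathrm{(I)}& f_T(\kappa),\text{ that is, }\kappa,\ \kappa+2^{\aleph_0}\text{ or }\kappa^{\aleph_0}\\
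\mathrm{(II)}& f_T(\kappa),\text{ that is, }\ded\kappa\text{ or }(\ded\kappa)^{\aleph_0}\\
\mathrm{(III)}& 2^{2^\kappa}\\
\mathrm{(IV)}& \lambda^{<g_T(\kappa)}\\
\mathrm{(V)}& (\ded\lambda)^{<h_T(\kappa)}\\
\mathrm{(VI)}& 2^\lambda
\end{array}
\]
In rows \textup{(IV)} and \textup{(V)} the exponent lies between $2$ and $\beth_\alpha(\kappa)$, for a countable $\alpha$ depending only on $T$.
\end{itemize}
\end{mainthm}

Parts (A) and (B) are theorems of ZFC. All six functions in (B) occur, by the examples of \cite[Section 5]{CKS}. So the expected finite classification holds on cardinals that absorb small exponents. Part (A) also gives a transfer principle: if $f_T(\kappa,\lambda)>\ded\lambda$ for one pair with $\lambda^{<\beth_{\omega_1}(\kappa)}=\lambda$, then the spectrum is $2^\lambda$ for all pairs. As with NIP itself, counting separates (V) from (VI) only where $\ded\lambda<2^\lambda$, a possibility shown consistent by Mitchell \cite{Mi}.

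Part (C) uses SSH only in rows (II) and (V). Unlike GCH, this hypothesis does not identify the functions being compared. It follows from the non-existence of $0^\sharp$ \cite[Section 8]{Sh92}, so it holds in every forcing extension of $L$, including those in which $\ded\lambda<2^\lambda$ or $\ded\lambda<(\ded\lambda)^{\aleph_0}$. Under SSH, then, the first and third of the open ranges contain no spectrum for $\lambda\gg\kappa$. The second contains only powers of $\lambda$, and the fourth only powers of $\ded\lambda$, with exponents independent of $\lambda$. We do not determine which functions occur as $g_T$ or $h_T$, and we do not know whether SSH can be removed.

The main obstacle is that non-forking of $\varphi(x,a)$ over $M$ is not a closed condition on $\tp(a/M)$. Shelah's argument \cite{Sh71} turns more than $\ded\lambda$ many $\varphi$-types into arbitrarily large finite shattered sets, and then appeals to Ramsey's theorem and compactness. This last step fails for non-forking types. In class (III) they shatter infinite sets and yet are bounded in number.

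We replace shattered sets by infinite two-dimensional arrays, called grids, in which only the antidiagonals need to be independent. The central result, Theorem \ref{thm:grid}, produces large grids from many types. Its construction is modelled on the way Erd\H{o}s and Makkai \cite{EM} and Shelah \cite{Sh72} produce a single order. Large grids can then be stretched by Morley's method, which was applied to forking in \cite{CKS}. This occupies Section \ref{sec:gaps}.

Section \ref{sec:nip} treats NIP theories, using Kaplan's definable $(p,q)$-theorem \cite{Ka}. Section \ref{sec:ded} contains the cardinal arithmetic. It also shows that $\ded\kappa<(\ded\kappa)^{\aleph_0}<2^\kappa$, whose consistency is asked about in \cite[Problem 6.13]{CKS} and again in \cite{CS}, implies that $0^\sharp$ exists.

\section{Preliminaries}

Throughout, $T$ is a complete theory with infinite models in a countable language $L$, $\C$ is its monster model, and $x$ is a single variable. The cardinals $\kappa,\lambda,\mu,\theta$ are infinite, while $\sigma$ may be finite. We put $\varphi^1=\varphi$, $\varphi^0=\neg\varphi$ and $\mu^{<\sigma}=\sup\{\mu^\nu:\nu<\sigma\}$. Statements of \cite{CKS} are numbered as in its arXiv version.

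\subsection{Forking and indiscernibles}
We use freely that non-forking over $M$ has finite character, is invariant under automorphisms fixing $M$, and has the extension property.

\begin{fact}[{\cite[Lemmas 2.5 and 3.23]{CKS}}]\label{fact:fork}\leavevmode
\begin{enumerate}
\item A partial type $\pi$ that does not fork over $M$ does not fork over some $M_0\preceq M$ with $|M_0|\le|\pi|+\aleph_0$.
\item For each $\varphi(x,y)\in L$ there is a formula of $L_{\omega_1,\omega}$, in the language of pairs, which holds of $a$ in an elementary pair $(N,M)$ if and only if $\varphi(x,a)$ forks over $M$.
\end{enumerate}
\end{fact}

The next two facts are standard consequences of the Erd\H{o}s--Rado theorem.

\begin{fact}[{\cite[Proposition 1.6]{Ca}}]\label{fact:extract}
Let $|M|\le\kappa$, and let $\langle b_\alpha:\alpha<\beth_{(2^\kappa)^+}\rangle$ be tuples of a common length $\le\kappa$. For every linear order $J$ there is an $M$-indiscernible sequence $\langle c_t:t\in J\rangle$, each finite increasing subsequence of which has the same type over $M$ as some increasing subsequence of the $b_\alpha$.
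\end{fact}

\begin{fact}[Morley; see {\cite[Fact 3.22]{CKS}}]\label{fact:morley}
Let $\Phi$ be a sentence of $L_{\omega_1,\omega}$ with unary predicates $P$ and $Q$, implying that $<$ linearly orders $Q$. Suppose that for every $\varepsilon<\omega_1$ it has a model in which the ordinal $\beth_\varepsilon(|P|)$ embeds into $(Q,<)$, with $P$ infinite. Then for every $\theta$ it has a model in which $P$ is countable and $\theta$ embeds into $(Q,<)$.
\end{fact}

\subsection{Cuts and branches}
By a cut we mean an initial segment. We have $\lambda<\ded\lambda\le2^\lambda$. Moreover $\ded\lambda$ is the supremum, over trees of size $\le\lambda$ and limit ordinals $\delta$, of the number of branches of length $\delta$, and it suffices to take regular $\delta$ \cite[Proposition 6.5]{CKS}. In particular $\lambda^{\aleph_0}\le\ded\lambda$.

Part (2) of the next lemma is due to Kunen for $\theta=\aleph_0$ (see \cite[Remark 6.6]{CKS}), and the proof is the same.

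\begin{lem}\label{lem:ded}\leavevmode
\begin{enumerate}
\item For $1\le\sigma\le\lambda$, $(\ded\lambda)^\sigma$ is the supremum of $|C|^\sigma$, where $C$ ranges over the sets of cuts of linear orders of size $\lambda$.
\item If $\mu^\theta=\mu$, then $(\ded\mu)^\theta=\ded\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\cf(\ded\lambda)\le\lambda$, a sum of at most $\lambda$ orders has $\ded\lambda$ cuts. Otherwise every function from $\sigma$ to $\ded\lambda$ is bounded.

(2) Let $C$ be the set of cuts of an order $I$ of size $\mu$, and let $U$ be a regular ultrafilter on $\theta$. Distinct elements of $C^\theta/U$ define distinct cuts of $I^\theta/U$, an order of size $\mu$. Since $|C^\theta/U|=|C|^\theta$ \cite[Proposition 4.3.7]{ChK}, we conclude by (1).
\end{proof}

\begin{defn}
For $\lambda\le\mu$, let $\br(\mu,\lambda)$ be the supremum of $|S|$, where $S$ is a set of sequences of limit length $\le\lambda$ having altogether at most $\mu$ proper initial segments.
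\end{defn}

Let $\cf[\mu]^\lambda$ denote the cofinality, under inclusion, of the family of subsets of $\mu$ of size $\le\lambda$.

\begin{lem}\label{lem:br}
$\br(\mu,\lambda)\le\ded\mu$ and $\br(\mu,\lambda)\le\ded\lambda\cdot\cf[\mu]^\lambda$.
\end{lem}

\begin{proof}
The members of $S$ of a given length are branches of a tree of size $\le\mu$, and there are at most $\lambda$ lengths. This gives the first inequality. For the second, each member of $S$ has at most $\lambda$ proper initial segments. So $S$ is a union of $\cf[\mu]^\lambda$ sets, each of size at most $\br(\lambda,\lambda)\le\ded\lambda$.
\end{proof}

We use SSH only through the following statement.

\begin{fact}[SSH]\label{fact:ssh}
If $\theta\le\mu$, then $\cf[\mu]^\theta\le\mu^+$. If moreover $\cf\mu>\theta$, then $\cf[\mu]^\theta\le\mu$.
\end{fact}

For singular $\mu$ the first bound is \cite[Lemma 8.2]{Sh92}. The rest follows by induction on $\mu$, since sets of size $\theta$ are bounded in $\mu$ when $\cf\mu>\theta$. Recall also that $\mu^\theta\le2^\theta\cdot\cf[\mu]^\theta$.

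\section{Gaps}\label{sec:gaps}

\subsection{Grids}

\begin{defn}
Let $I$ and $J$ be linear orders. An \emph{$I\times J$-grid over $M$} is a family $\langle\psi_{i,\alpha}(x):i\in I,\ \alpha\in J\rangle$ of formulas with parameters that has the following property. Suppose that
\begin{itemize}
\item $i_1<\dots<i_n$ are in $I$;
\item $u_1,\dots,u_n$ are finite non-empty subsets of $J$, and $\min u_k>\max u_{k+1}$ for $k<n$;
\item $v_k$ is an initial segment of $u_k$ for each $k$.
\end{itemize}
Then the following set does not fork over $M$:
\[
\bigl\{\psi_{i_k,\alpha}^{[\alpha\in v_k]}:1\le k\le n,\ \alpha\in u_k\bigr\}.\tag{$*$}
\]
\end{defn}

So each row carries an order, and later rows are independent of earlier ones as long as they use earlier columns. A grid restricts to a grid on any subsets of $I$ and $J$. The opposition between the two orders is what allows a grid to be built by recursion on columns, even though each row has to take account of all later rows.

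\begin{thm}\label{thm:grid}
Let $1\le\sigma\le\theta$, and let $\mu\ge\lambda$ satisfy $\mu^\theta=\mu\ge2^{2^\theta}$. Suppose that $M\preceq N$, $|N|\le\lambda$ and
\[
|\Snf(N,M)|>\mu+\br(\mu,\lambda)^{<\sigma}.
\]
Then there is a $\sigma\times\theta$-grid over $M$.
\end{thm}

\begin{proof}
List the formulas over $N$ as $\langle\chi_\xi(x):\xi<\lambda\rangle$, and identify each type over $N$ with its characteristic function. Thus $X=\Snf(N,M)$ is a set of binary sequences of length $\lambda$.

Fix a sufficiently large regular $\Theta$. For each sequence $\bar s$, of length $<\sigma$, of binary sequences of length $\le\lambda$, fix $H_{\bar s}\preceq(H(\Theta),\in)$ such that:
\begin{itemize}
\item $|H_{\bar s}|=\mu$, and $H_{\bar s}$ is closed under sequences of length $\theta$;
\item $X,\bar s\in H_{\bar s}$ and $\mu+1\subseteq H_{\bar s}$.
\end{itemize}
This is possible as $\mu^\theta=\mu$. Every element of $H_{\bar s}$ of cardinality $\le\mu$ is a subset of $H_{\bar s}$.

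\smallskip
\emph{Step 1: choosing a type.} Given $p\in X$, try to define $s_i$ by recursion on $i<\sigma$. Let $\bar s=\langle s_j:j<i\rangle$. If $p\in H_{\bar s}$, stop. Otherwise let $s_i$ be the shortest initial segment of $p$, possibly $p$ itself, that is not in $H_{\bar s}$.

The sequence $s_i$ has limit length, and all its proper initial segments lie in $H_{\bar s}$. So, given $\bar s$, there are at most $\br(\mu,\lambda)$ possibilities for $s_i$ as $p$ varies. Hence at most $\br(\mu,\lambda)^{|i|}$ sequences $\bar s$ of length $i$ arise, and at each of them at most $\mu$ types stop. Altogether the recursion stops for at most $\mu+\br(\mu,\lambda)^{<\sigma}$ types.

Fix $p\in X$ for which it does not stop. Write $s_i=p\rest\beta_i$ and $H_i=H_{\langle s_j:j<i\rangle}$ for $i<\sigma$. For $i\le\sigma$ put
\[
X_i=\{q\in X: s_j\subseteq q\text{ for all }j<i\}.
\]
The sets $X_i$ decrease and contain $p$. For $i<\sigma$ we have $X_i\in H_i$ and $s_i\notin H_i$.

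\smallskip
\emph{Step 2: choosing the formulas.} By recursion on $\alpha<\theta$ we choose, for all $i<\sigma$, a set $W_{i,\alpha}\subseteq X_i\cap H_i$ of size $\le\theta$ and a finite set $F_{i,\alpha}\subseteq\beta_i$. Writing
\[
\psi_{i,\alpha}=\bigwedge_{\xi\in F_{i,\alpha}}\chi_\xi^{p(\xi)},
\qquad
E_\alpha=\bigcup\{F_{j,\gamma}:j<\sigma,\ \gamma<\alpha\},
\]
we require:
\begin{itemize}
\item[(a)] if $q=p$, or $q\in W_{j,\gamma}$ for some $j>i$ and $\gamma<\alpha$, then there is $q'\in W_{i,\alpha}$ with $q'\rest E_\alpha=q\rest E_\alpha$;
\item[(b)] $\psi_{i,\alpha}$ belongs to no member of $\bigcup_{\gamma\le\alpha}W_{i,\gamma}$.
\end{itemize}

Consider stage $\alpha$ and fix $i$. Condition (a) concerns at most $\theta$ types $q$, all of them in $X_i$. As $|E_\alpha|\le\theta$, the function $q\rest E_\alpha$ belongs to $H_i$. It has an extension in $X_i$, so by elementarity it has one in $X_i\cap H_i$. Let $W_{i,\alpha}$ consist of one such extension for each $q$.

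The set $W=\bigcup_{\gamma\le\alpha}W_{i,\gamma}$ is a subset of $H_i$ of size $\le\theta$, so $W\in H_i$. Let $K$ be the closure of $\{q\rest\beta_i:q\in W\}$ in the product space $2^{\beta_i}$. Then $K\in H_i$ and $|K|\le2^{2^\theta}\le\mu$. Therefore $K\subseteq H_i$, and so $s_i\notin K$. This means that there is a finite $F_{i,\alpha}\subseteq\beta_i$ on which no member of $W$ agrees with $p$, which gives (b).

\smallskip
\emph{Step 3: this is a grid.} Let $i_k,u_k,v_k$ ($1\le k\le n$) be as in the definition. By downward induction on $k$ we find
\[
q_k\in\{p\}\cup\bigcup\{W_{i_l,\gamma}:k\le l\le n,\ \gamma\in u_l\}
\]
containing the formulas of $(*)$ that come from the rows $i_k,\dots,i_n$. Start with $q_{n+1}=p$.

Suppose $q_{k+1}$ is given. It lies in $X_{i_k+1}$, so it extends $s_{i_k}$ and contains $\psi_{i_k,\gamma}$ for every $\gamma$. If $v_k=u_k$, take $q_k=q_{k+1}$.

Otherwise let $\alpha=\min(u_k\setminus v_k)$. It exceeds every element of $u_{k+1}\cup\dots\cup u_n$. So (a) applies to $q_{k+1}$ and yields $q_k\in W_{i_k,\alpha}$ agreeing with it on $E_\alpha$. These two types agree on every $\psi_{j,\gamma}$ with $\gamma<\alpha$. This takes care of the rows $i_{k+1},\dots,i_n$, and of the columns $v_k$ in row $i_k$. By (b), $q_k$ contains $\neg\psi_{i_k,\gamma}$ for all $\gamma\ge\alpha$, which takes care of $u_k\setminus v_k$.

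Thus $(*)$ is contained in $q_1\in\Snf(N,M)$.
\end{proof}

\subsection{Order patterns}
The following is a non-forking version of Keisler's multi-order property \cite{Ke78} and of Shelah's patterns of independent orders \cite[III.7]{Sh90}.

\begin{defn}\label{def:pattern}
An \emph{order pattern of depth $\sigma$ over $M$} consists of formulas $\varphi_i(x,y_i)$ and sequences $\langle a_{i,t}:t\in\Z\rangle$, for $i<\sigma$, such that the sequences are mutually indiscernible over $M$ and
\[
\{\varphi_i(x,a_{i,t})^{[t<0]}:i<\sigma,\ t\in\Z\}
\]
does not fork over $M$. Let $h_T(\kappa)$ be the least cardinal $\sigma$ for which there is no order pattern of depth $\sigma$ over a model of size $\le\kappa$, and $\infty$ if there is no such cardinal.
\end{defn}

\begin{rem}\label{rem:h}
By Fact \ref{fact:fork}(1), $h_T(\kappa)\ge2$ if and only if $\Z^-$ is a trace. For the same reason, whether $h_T(\kappa)>\aleph_0$ does not depend on $\kappa$.
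\end{rem}

\begin{lem}\label{lem:lower}
Suppose there is an order pattern of depth $\sigma\ge1$ over $M$, where $|M|\le\kappa$.
\begin{enumerate}
\item For every linear order $J$ there is a $\sigma\times J$-grid over $M$.
\item $f_T(\kappa,\lambda)\ge(\ded\lambda)^\sigma$ for all $\lambda\ge\kappa+\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness, re-index all rows by $J$, keeping the types over $M$ of finite subarrays. For any cuts $\langle J_i:i<\sigma\rangle$ of $J$, consider
\[
\{\varphi_i(x,a_{i,t})^{[t\in J_i]}:i<\sigma,\ t\in J\}.
\]
By mutual indiscernibility, each finite part of this set is conjugate over $M$ to a finite part of the original type. So the set does not fork over $M$, and (1) follows.

If $|J|=\lambda$, these sets extend to pairwise distinct members of $\Snf(N,M)$, for a model $N$ of size $\lambda$ containing $M$ and the array. Now (2) follows from Lemma \ref{lem:ded}(1).
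\end{proof}

\begin{lem}\label{lem:stretch}
Let $|M|\le\kappa$ and $\theta=\beth_{(2^{\kappa+\sigma})^+}$. If there is a $\sigma\times\theta$-grid over $M$, then there is an order pattern of depth $\sigma$ over $M$.
\end{lem}

\begin{proof}
Write the entries as $\varphi_{i,\alpha}(x,b_{i,\alpha})$ with $\varphi_{i,\alpha}\in L$. Since $\cf\theta>2^{\sigma+\aleph_0}$, we may pass to $\theta$ of the columns and assume that $\varphi_{i,\alpha}=\varphi_i$ for all $\alpha$.

Let $J$ be $\sigma\times\Z$, where $(i,t)<(i',t')$ if $i>i'$, or $i=i'$ and $t<t'$. Apply Fact \ref{fact:extract} to the columns $b_\alpha=\langle b_{i,\alpha}:i<\sigma\rangle$. This gives an $M$-indiscernible sequence of columns $\langle c_{i,r}:i<\sigma\rangle$, indexed by $r\in J$. Each instance of $(*)$ depends only on the type over $M$ of finitely many columns. Hence $\langle\varphi_i(x,c_{i,r})\rangle$ is a $\sigma\times J$-grid over $M$.

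Put $a_{i,t}=c_{i,(i,t)}$. These rows come from disjoint convex parts of one $M$-indiscernible sequence, so they are mutually indiscernible over $M$. As $i$ increases, the part $\{i\}\times\Z$ moves down in $J$. So every finite subset of $\{\varphi_i(x,a_{i,t})^{[t<0]}:i<\sigma,\ t\in\Z\}$ has the form $(*)$, and does not fork over $M$.
\end{proof}

\subsection{The gap between (V) and (VI)}

\begin{prop}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item $2\Z$ is a trace.
\item $h_T(\aleph_0)=\infty$.
\item For every $\varepsilon<\omega_1$ there are $\kappa$ and a $\beth_\varepsilon(\kappa)\times\beth_\varepsilon(\kappa)$-grid over a model of size $\le\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) implies (2): By Fact \ref{fact:fork}(1) we may take the model $M$ witnessing (1) to be countable. Re-index the indiscernible sequence by $\sigma\times\Z$, ordered lexicographically. Every finite binary word is a subsequence of the alternating one, so every assignment of truth values to the formulas $\varphi(x,a_{(i,t)})$ is non-forking over $M$. Hence the blocks $\{i\}\times\Z$ form an order pattern of depth $\sigma$.

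(2) implies (1): Take an order pattern of depth $\sigma=\beth_{(2^{\aleph_0})^+}$ over a countable $M$. We may assume $\varphi_i=\varphi$ for all $i$. By mutual indiscernibility, replacing $a_{i,0}$ by $a_{i,-1}$ for any set of indices $i$ does not change the type of $\langle a_{i,0}:i<\sigma\rangle$ over $M$. So every assignment of truth values to the formulas $\varphi(x,a_{i,0})$ is non-forking over $M$. Fact \ref{fact:extract} yields an $M$-indiscernible sequence indexed by $\Z$ with the same property.

(2) implies (3): This is Lemma \ref{lem:lower}(1).

(3) implies (2): Consider structures consisting of
\begin{itemize}
\item a model of $T$ with an elementary submodel $P$;
\item a linear order $(Q,<)$;
\item relations $R_\varphi(i,\alpha,y)$, for $\varphi(x,y)\in L$, such that for all $i,\alpha\in Q$ exactly one pair $(\varphi,b)$ satisfies $R_\varphi(i,\alpha,b)$;
\end{itemize}
in which the resulting formulas $\psi_{i,\alpha}=\varphi(x,b)$ form a $Q\times Q$-grid over $P$. An instance of $(*)$ has one of countably many shapes, given by the numbers $n$, $|u_k|$, $|v_k|$ and the $L$-formulas involved. So, by Fact \ref{fact:fork}(2), these structures are the models of a sentence of $L_{\omega_1,\omega}$.

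By (3) and Fact \ref{fact:morley}, for every $\theta$ there is a $\theta\times\theta$-grid over a countable model. Lemma \ref{lem:stretch} now gives order patterns of every depth over countable models.
\end{proof}

\begin{thm}\label{thm:gap}
If $2\Z$ is a trace, then $f_T(\kappa,\lambda)=2^\lambda$ for all $\lambda\ge\kappa$. Otherwise there is $\varepsilon<\omega_1$ such that for all $\lambda\ge\kappa$,
\[
h_T(\kappa)\le\beth_\varepsilon(\kappa)\qquad\text{and}\qquad f_T(\kappa,\lambda)\le\ded\bigl(\lambda^{\beth_{\varepsilon+1}(\kappa)}\bigr).
\]
\end{thm}

\begin{proof}
In the first case, Proposition \ref{prop:equiv} and Lemma \ref{lem:lower}(2) give $f_T(\kappa,\lambda)\ge(\ded\lambda)^\lambda=2^\lambda$.

In the second case, let $\varepsilon$ witness the failure of Proposition \ref{prop:equiv}(3). Fix $\lambda\ge\kappa$, and put $\theta=\beth_\varepsilon(\kappa)$ and $\mu=\lambda^{2^\theta}$. There is no $\theta\times\theta$-grid over a model of size $\le\kappa$. So $h_T(\kappa)\le\theta$ by Lemma \ref{lem:lower}(1). By Theorem \ref{thm:grid} with $\sigma=\theta$, followed by Lemmas \ref{lem:br} and \ref{lem:ded}(2),
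\[
f_T(\kappa,\lambda)\le\mu+\br(\mu,\lambda)^{<\theta}\le(\ded\mu)^\theta=\ded\mu.\qedhere
\]
\end{proof}

\subsection{On (V)}

\begin{thm}\label{thm:exact}
Suppose $2\Z$ is not a trace. Let $\sigma=h_T(\kappa)$, $\theta=\beth_{(2^{\kappa+\sigma})^+}$ and $\lambda\ge2^{2^\theta}$. Then
\[
(\ded\lambda)^{<\sigma}\le f_T(\kappa,\lambda)\le\lambda^\theta+\br(\lambda^\theta,\lambda)^{<\sigma}.
\]
If $T$ is in class \textup{(V)} and $\lambda^\theta\le\lambda^+$, then $f_T(\kappa,\lambda)=(\ded\lambda)^{<h_T(\kappa)}$.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{lem:lower}(2). By Lemma \ref{lem:stretch} there is no $\sigma\times\theta$-grid over a model of size $\le\kappa$. So Theorem \ref{thm:grid}, with $\mu=\lambda^\theta$, gives the upper bound.

If $\lambda^\theta\le\lambda^+$, then $\br(\lambda^\theta,\lambda)\le\ded\lambda\cdot\lambda^+=\ded\lambda$ by Lemma \ref{lem:br}. In class (V) we have $\sigma\ge2$, so the two bounds coincide.
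\end{proof}

Since $\sigma<\beth_{\omega_1}(\kappa)$, every $\lambda\ge\beth_{\beth_{\omega_1}(\kappa)}$ is large enough here. Under SSH the condition $\lambda^\theta\le\lambda^+$ is automatic, by Fact \ref{fact:ssh}.

\subsection{On (III) and (IV)}
For these two classes we only have to assemble results of \cite{CKS}. A \emph{non-forking pattern} of depth $\sigma$ over $M$ consists of formulas $\varphi_i$ and sequences $\langle a_{i,n}:n<\omega\rangle$, for $i<\sigma$, such that each sequence is indiscernible over $M$ and the earlier sequences, and $\{\varphi_i(x,a_{i,0})\wedge\neg\varphi_i(x,a_{i,1}):i<\sigma\}$ does not fork over $M$. The least cardinal that is not the depth of such a pattern over a model of size $\kappa$ is $g_T(\kappa)$. By Fact \ref{fact:fork}(1), $g_T(\kappa)\ge2$ if and only if there is a non-trivial trace.

\begin{fact}[\cite{CKS}]\label{fact:cks}
Let $\lambda\ge\kappa$.
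\begin{enumerate}
\item If $T$ has IP and $\lambda\ge2^\kappa$, then $f_T(\kappa,\lambda)\ge2^{2^\kappa}$ \textup{(}proof of Proposition 3.6\textup{)}.
\item If $g_T(\kappa)=1$, then $f_T(\kappa,\lambda)\le2^{2^\kappa}$. Otherwise $f_T(\kappa,\lambda)\ge\lambda$ \textup{(}Proposition 3.15\textup{)}.
\item If $g_T(\kappa)\le\theta$ and $\lambda\ge2^{2^{\kappa+\theta}}$, then $f_T(\kappa,\lambda)\le\lambda^{<\theta}$ \textup{(}Lemma 3.17\textup{)}.
\item If $g_T(\kappa)>\theta$, then $f_T(\kappa,\lambda)$ is at least the number of branches of length $\theta$ in any tree of size $\le\lambda$ \textup{(}Lemma 3.18\textup{)}.
\item Either the spectrum is at least $\ded\lambda$ for all pairs of cardinals, or there is $\varepsilon<\omega_1$ with $g_T(\kappa)\le\beth_\varepsilon(\kappa)$ for all $\kappa$ \textup{(}Corollary 3.26\textup{)}.
\end{enumerate}
\end{fact}

\begin{prop}\label{prop:middle}
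Let $\lambda\ge\beth_{\omega_1}(\kappa)$. In class \textup{(III)}, $f_T(\kappa,\lambda)=2^{2^\kappa}$. In class \textup{(IV)}, $f_T(\kappa,\lambda)=\lambda^{<g_T(\kappa)}$, and $2\le g_T(\kappa)\le\beth_\varepsilon(\kappa)$ for some $\varepsilon<\omega_1$ depending only on $T$.
\end{prop}

\begin{proof}
Class (III) is covered by Fact \ref{fact:cks}(1) and (2). Let $T$ be in class (IV). Then $h_T(\kappa)=1$, so Theorem \ref{thm:exact} gives $f_T(\kappa,\lambda')\le\lambda'$ for some $\lambda'$. The upper bound on $g_T$ follows by Fact \ref{fact:cks}(5). By parts (2) and (3) of the same fact, with $\theta=g_T(\kappa)+\aleph_0$,
\[
\lambda\le f_T(\kappa,\lambda)\le\lambda^{<g_T(\kappa)}.
\]

Now suppose $\nu<g_T(\kappa)$ and $\lambda^\nu>\lambda$. Let $\mu\le\lambda$ be least with $\mu^\nu\ge\lambda$. Then $\mu>\nu$, as $2^\nu<\lambda$. Also $\rho^\nu<\mu$ for all $\rho<\mu$, and $\mu^\nu=\lambda^\nu>\mu$. By \cite[Theorem 5.20]{Je}, $\tau=\cf\mu$ is at most $\nu$, and $\mu^\tau=\lambda^\nu$. Sequences in $\mu$ of length $<\tau$ are bounded, so they form a tree of size $\mu$. It has $\lambda^\nu$ branches of length $\tau$, and Fact \ref{fact:cks}(4) gives $f_T(\kappa,\lambda)\ge\lambda^\nu$.
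\end{proof}

\section{Inside NIP}\label{sec:nip}

For stable $T$ we have $f_T(\kappa,\lambda)=f_T(\kappa)$. For unstable NIP $T$,
\begin{equation}\label{eq:nip}
\ded\kappa\le f_T(\kappa)\le f_T(\kappa,\lambda)\le(\ded\kappa)^{\aleph_0}
\end{equation}
\cite[Remark 3.2 and Fact 3.5]{CKS}. The question is whether there can be more invariant types than types over the base. We use the following.

\begin{fact}\label{fact:nip}
Let $T$ be NIP and $M\models T$.
\begin{enumerate}
\item \cite[Section 2]{HP} A global type does not fork over $M$ if and only if it is $M$-invariant. Such a type is determined by the type over $M$ of its Morley sequence.
\item \cite{CK} A formula forks over $M$ if and only if it divides over $M$.
\item \cite[Theorem 1.6]{Ka} If $\varphi(x,b)$ does not fork over $M$, then there is $\psi(y)\in\tp(b/M)$ such that $\{\varphi(x,c):c\in\psi(\C)\}$ is consistent.
\end{enumerate}
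\end{fact}

\begin{lem}\label{lem:dense}
Let $T$ be NIP.
\begin{enumerate}
\item The space of global $M$-invariant types has a dense subset of size $\le|M|$.
\item The closure of a set of at most $\nu\ge\aleph_0$ global types has size $\le2^\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\varphi\in L$, $\psi\in L(M)$, and $\{\varphi(x,c):c\in\psi(\C)\}$ is consistent. This partial type is $M$-invariant, so it does not divide over $M$. By Fact \ref{fact:nip}(1) and (2) it extends to a global $M$-invariant type. Choose one extension for each such pair $(\varphi,\psi)$. The chosen types are dense by Fact \ref{fact:nip}(3).

(2) Realize the given types in a model $M'$ of size $\nu$, inside an elementary extension of $\C$. Each type in the closure extends to a type over that extension which is finitely satisfiable in $M'$. By Fact \ref{fact:nip}(1) there are at most $2^\nu$ of these.
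\end{proof}

Following Keisler \cite{Ke78}, say that $T$ has the \emph{multi-order property} if there are formulas $\varphi_k(x,y_k)$, $k<\omega$, with the following property. For all $n,m<\omega$ there are $b_{k,j}$ ($k<n$, $j<m$) such that
\[
\{\varphi_k(x,b_{k,j})^{[j<\eta(k)]}:k<n,\ j<m\}
\]
is consistent for every $\eta\colon n\to m+1$. By compactness and Lemma \ref{lem:ded}(1), this implies $f_T(\kappa)\ge(\ded\kappa)^{\aleph_0}$ for all $\kappa$.

The next proposition is proved in ZFC. Counting through Morley sequences, as in its first claim, is standard; see for example \cite[Section 4]{KS}.

\begin{prop}\label{prop:nip}
Suppose $T$ is NIP and does not have the multi-order property. If $\kappa>\cf\kappa=\aleph_0$, then $f_T(\kappa,\lambda)\le\kappa^{<\kappa}$ for all $\lambda\ge\kappa$.
\end{prop}

\begin{proof}
Let $|M|\le\kappa$. Let $X$ be the space of global $M$-invariant types, and let $A\subseteq X$ be dense with $|A|\le\kappa$. It suffices to bound $|X|$. For infinite $\nu<\kappa$, let $Y_\nu$ be the union of the closures of the subsets of $A$ of size $\le\nu$. By Lemma \ref{lem:dense}(2), $|Y_\nu|\le\kappa^\nu$. Call $p\in X$ \emph{$\nu$-tight} if every subset of $p$ of size $<\kappa$ is contained in a member of $Y_\nu$.

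\begin{claim}
There are at most $\kappa^\nu$ types that are $\nu$-tight.
\end{claim}

A parameter set $E$ of size $\le\kappa$ is an increasing union of countably many sets of size $<\kappa$. So the $\nu$-tight types have at most $|Y_\nu|^{\aleph_0}\le\kappa^\nu$ restrictions to $E$.

Fix a realization $c(r)$ of each type $r$ over a set of size $\le\kappa$. Given $p$, let $E_0=M$ and $E_{n+1}=E_n\cup\{c(p\rest E_n)\}$. The elements $c(p\rest E_n)$ form a Morley sequence of $p$ over $M$, so they determine $p$. For $\nu$-tight $p$ there are at most $\kappa^\nu$ choices at each step, and hence at most $\kappa^\nu$ sequences. This proves the claim.

\smallskip
It remains to show that every $p\in X$ is $\nu$-tight for some $\nu<\kappa$. Suppose $p$ is not. By compactness we can choose cardinals $\aleph_0=\nu_0\le\nu_1\le\dots<\kappa$ and sets $\Psi_n\subseteq p$ with $|\Psi_n|\le\nu_{n+1}$ such that:
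\begin{itemize}
\item[$(\dagger)$] for every $B\subseteq A$ of size $\le\nu_n$, some formula of $\Psi_n$ belongs to no member of $B$.
\end{itemize}
We may assume that $\Psi_n$ consists of instances of one formula $\varphi_n(x,y_n)$. Indeed, if $(\dagger)$ failed for the instances in $\Psi_n$ of each $L$-formula separately, the union of countably many counterexamples $B$ would refute it for $\Psi_n$.

Call $Z\subseteq A$ \emph{$n$-rich} if every finite subset of $\bigcup_{k<n}\Psi_k$ is contained in a member of $Z$. By density, $A$ is $n$-rich for all $n$. Every $n$-rich set has an $n$-rich subset of size $\le\nu_n$.

\begin{claim}
Let $m<\omega$, and let $Z_1,\dots,Z_l$ be $n$-rich. There are $\psi_{k,j}\in\Psi_k$ ($k<n$, $j<m$) such that for every $\eta\colon n\to m+1$, each $Z_i$ has a member containing $\{\psi_{k,j}^{[j<\eta(k)]}:k<n,\ j<m\}$.
\end{claim}

We argue by induction on $n$, for all $l$ at once. For $n=0$ the claim says that each $Z_i$ is non-empty. Suppose the $Z_i$ are $(n+1)$-rich. For $j=0,\dots,m$ in turn, make the following choices.
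\begin{itemize}
\item The set $\{r\in Z_i:\psi_{n,j'}\in r\text{ for all }j'<j\}$ is $n$-rich. Choose an $n$-rich subset $Z_{i,j}$ of it of size $\le\nu_n$.
\item If $j<m$, use $(\dagger)$ to choose $\psi_{n,j}\in\Psi_n$ belonging to no member of $\bigcup\{Z_{i,j'}:1\le i\le l,\ j'\le j\}$.
\end{itemize}
A member of $Z_{i,j}$ then contains $\psi_{n,j'}$ if and only if $j'<j$. Applying the induction hypothesis to all the sets $Z_{i,j}$ together gives the remaining rows, and proves the claim.

\smallskip
Taking $l=1$ and $Z_1=A$, we see that the formulas $\varphi_n$ witness the multi-order property, a contradiction.
\end{proof}

\begin{thm}[SSH]\label{thm:nip}
If $T$ is NIP, then $f_T(\kappa,\lambda)=f_T(\kappa)$ for all $\lambda\ge\kappa$.
\end{thm}

\begin{proof}
We may assume that $T$ is unstable. If it has the multi-order property, both sides equal $(\ded\kappa)^{\aleph_0}$ by \eqref{eq:nip}. Otherwise we show that both equal $\ded\kappa$. This is clear from \eqref{eq:nip} when $(\ded\kappa)^{\aleph_0}=\ded\kappa$. In the remaining case, Proposition \ref{prop:ssh}(2) below gives $\kappa>\cf\kappa=\aleph_0$ and $\kappa^{<\kappa}\le\ded\kappa$. So Proposition \ref{prop:nip} applies.
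\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (A) is Theorem \ref{thm:gap}.

For (B), class (I) follows from $\kappa\le f_T(\kappa)\le\kappa^{\aleph_0}$, and class (II) from \eqref{eq:nip} and Lemma \ref{lem:ded}(2). Classes (III) and (IV) are covered by Proposition \ref{prop:middle}. In class (V) the lower bound is Lemma \ref{lem:lower}(2) and the upper bound is (A). Class (VI) is covered by (A).

For (C), combine Theorem \ref{thm:nip}, Proposition \ref{prop:middle}, Theorem \ref{thm:exact} and Theorem \ref{thm:gap}.
\end{proof}

\section{On $\ded\kappa$ under the Strong Hypothesis}\label{sec:ded}

This section uses only Section 2. Part (1) below is a routine covering argument, of the kind going back to Baumgartner \cite{Ba}. Part (2) shows that, in the absence of large cardinals, the inequality $\ded\kappa<(\ded\kappa)^{\aleph_0}$ can occur only at cardinals of countable cofinality, as it does at $\aleph_\omega$ in \cite{CKS}.

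\begin{prop}[SSH]\label{prop:ssh}\leavevmode
\begin{enumerate}
\item $2^\kappa\le(\ded\kappa)^+$.
\item If $\ded\kappa<(\ded\kappa)^{\aleph_0}$, then $\kappa>\cf\kappa=\aleph_0$ and $\kappa^{<\kappa}\le\ded\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D=\ded\kappa$. By Lemma \ref{lem:br} and Fact \ref{fact:ssh},
\begin{equation}\label{eq:br}
\br(D^+,\kappa)\le D^+,\qquad\text{and}\qquad\br(\mu,\kappa)\le D\quad\text{for }\kappa\le\mu<D .
\end{equation}

(1) We show $2^\nu\le D^+$ by induction on infinite $\nu\le\kappa$. By the induction hypothesis, the binary sequences of length $\nu$ have at most $D^+$ proper initial segments. Now apply \eqref{eq:br}.

(2) The hypothesis implies $\kappa^{\aleph_0}<D$, and it implies $\kappa>\aleph_0$ since $\ded\aleph_0=2^{\aleph_0}$. By Fact \ref{fact:ssh} it also implies $\cf D=\aleph_0$. Write $D=\sup_nD_n$, where $\kappa^{\aleph_0}\le D_0<D_1<\cdots$.

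Let $\nu\le\kappa$ be the least infinite cardinal with $\ded\nu=D$. For each $n$, choose a regular $\tau_n\le\nu$ and a set $S_n$ of sequences of length $\tau_n$, with at most $\nu$ proper initial segments, such that $|S_n|>D_n$. Each $\tau_n$ is uncountable, since $|S_n|>\nu^{\aleph_0}$.

Fix a non-principal ultrafilter $U$ on $\omega$. Let $\rho$ be the cofinality of $\prod_n\tau_n/U$, witnessed by an increasing sequence $\langle e_\alpha:\alpha<\rho\rangle$ of functions. To each $s\in\prod_nS_n$ associate the sequence $s^*$ of length $\rho$ given by
\[
s^*(\alpha)=\langle s_n\rest e_\alpha(n):n<\omega\rangle/U .
\]
The entry $s^*(\alpha)$ determines $\alpha$ and all earlier entries. So the sequences $s^*$ have altogether at most $\kappa^{\aleph_0}<D$ proper initial segments.

We claim that there are more than $D$ of these sequences. If $s_n\ne s'_n$ for all large $n$, then $s^*\ne(s')^*$, as the $e_\alpha$ are cofinal. Given $F\subseteq\prod_nS_n$ of size $\le D$, write it as an increasing union of sets $F_n$ with $|F_n|\le D_n$, and pick $s_n\in S_n\setminus\{s'_n:s'\in F_n\}$. Then $s^*\ne(s')^*$ for every $s'\in F$, as required.

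By \eqref{eq:br} it follows that $\rho>\kappa$. On the other hand $\rho\le\cf[\nu]^{\aleph_0}$. Indeed, as $c$ ranges over a cofinal family of countable subsets of $\nu$, the functions $n\mapsto\sup(c\cap\tau_n)$ are cofinal in $\prod_n\tau_n$. Thus $\cf[\nu]^{\aleph_0}>\kappa$, and Fact \ref{fact:ssh} forces $\nu=\kappa$ and $\cf\kappa=\aleph_0$.

Finally let $\theta<\kappa$ be infinite. By the minimality of $\nu$ we have $\ded\theta<D$, so $2^\theta\le D$ by (1). Hence $\kappa^\theta\le2^\theta\cdot\kappa^+\le D$.
\end{proof}

\begin{cor}
If $\ded\kappa<(\ded\kappa)^{\aleph_0}<2^\kappa$ for some $\kappa$, or if $\ded\kappa<(\ded\kappa)^{\aleph_0}$ for some $\kappa$ of uncountable cofinality, then SSH fails, and hence $0^\sharp$ exists.
\end{cor}

This does not settle \cite[Problem 6.13]{CKS}, but it shows that a positive answer needs large cardinals.

\begin{rem}
Under SSH, row (V) of the Main Theorem can be made more explicit. The spectrum is $2^\lambda=(\ded\lambda)^+$ if $\cf(\ded\lambda)<h_T(\kappa)$, and it is $\ded\lambda$ otherwise. By Remark \ref{rem:h}, a theory in class (V) either has spectrum $\ded\lambda$ for all $\lambda\gg\kappa$, or has spectrum at least $(\ded\lambda)^{\aleph_0}$ for all $\lambda\ge\kappa$.
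\end{rem}

\begin{problem}
Is part (C) of the Main Theorem provable in ZFC? In particular, can $\ded(\lambda^{\beth_\alpha(\kappa)})$ be replaced by $(\ded\lambda)^{\beth_\alpha(\kappa)}$ in part (A)?
\end{problem}

\end{document}
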